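\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\Sph{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unfolding by reflection: nets, tilings, hinges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ridge unfolding of a convex polytope without obtuse dihedral angles is a net, in Euclidean, spherical, and hyperbolic space of any dimension. This contains the known theorems for cubes and regular simplices, and covers all Coxeter polytopes. We then show that when $n$ is a power of two, almost every net of the $n$-cube tiles $\R^{n-1}$. Finally, we find all infinitesimal flexes of the hinged spanning cycles of the $n$-cube, disproving a conjecture of DeSplinter, Devadoss, Readyhough, and Wimberly for every $n \geq 3$.
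\end{abstract}

\maketitle
\baselineskip=16pt

\section{Introduction}

Since the drawings of D\"urer, polyhedra have been presented by their \emph{nets}: connected, non-overlapping layouts of their faces, obtained by cutting along edges. Shephard \cite{sh} asked whether every convex polyhedron has one, and Barish \cite{bar} has recently announced a computer-assisted counterexample. In dimension $n$, one cuts along \emph{ridges} (faces of codimension two) and lays the \emph{facets} (faces of codimension one) in a hyperplane.

At the other extreme are the \emph{all-net} polytopes, for which no choice of cuts produces an overlap. Horiyama and Shoji \cite{hosh} verified by computer that the Platonic solids are all-net. DeSplinter, Devadoss, Readyhough, and Wimberly \cite{ddrw} proved the same for the $n$-cube. Devadoss and Harvey \cite{dh} added the regular simplices and the $4$-orthoplex, and showed that higher orthoplexes fail. In 2026, Devadoss, Harvey, and Richter \cite{dhr} completed the regular case with overlaps of the $24$-cell, $120$-cell, and $600$-cell. These works treat one polytope or one family at a time, and \cite{dh} closes by asking for general conditions that guarantee the all-net property.

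A second question concerns the nets themselves. The eleven nets of the $3$-cube all tile the plane. Diaz and O'Rourke \cite{dor} tiled space with the Dal\'i cross, and Firsching \cite{fir} found by computer that all $261$ nets of the $4$-cube tile space. We know of no general result of this kind in high dimensions.

Our approach to both questions is through reflections. Section~\ref{s:nets} proves that a polytope with no obtuse dihedral angle is all-net, in every space of constant curvature. Section~\ref{s:tile} uses groups of reflections and half-turns to tile $\R^{n-1}$ with almost every net of the $n$-cube, for $n$ a power of two. This falls short of the full tiling question, since it omits the other dimensions and the nets whose bounding boxes have many short sides. Section~\ref{s:hinge} settles the rigidity conjecture of \cite{ddrw}.

\section{Rolling and Reflecting} \label{s:nets}
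\subsection{}

Realize $\Sph^n$, $\R^n$, and $\H^n$ inside $\R^{n+1}$ as the unit sphere, the plane $x_0=1$, and a sheet of the hyperboloid. In each case the linear functions on $\R^{n+1}$ carry a symmetric bilinear form: the Euclidean form, the inner product of gradients along the plane, and the Lorentz form, respectively. A hyperplane is the zero set of a function $m$ with $\ip mm>0$, and the reflection $\sigma$ in it acts on functions by
\begin{equation} \label{e:reflect}
f \circ \sigma \ = \ f \ - \ 2\, \frac{\ip fm}{\ip mm}\, m \, .
\end{equation}

A convex polytope $P$ is cut out by finitely many inequalities $h_i \geq 0$, one for each facet $F_i$, normalized by $\ip{h_i}{h_i}=1$. We do not require $P$ to be compact. Write $H_i$ for the hyperplane $h_i=0$. Two facets are \emph{adjacent} if they share a ridge, and then the cosine of their dihedral angle is $-\ip{h_i}{h_j}$. A ridge unfolding is specified by a spanning tree $T$ of the adjacency graph, whose edges are the uncut ridges.

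\begin{defn}
The polytope $P$ is \emph{non-obtuse} if $\ip{h_i}{h_j} \leq 0$ for all $i \neq j$.
\end{defn}

\noindent By classical results of Coxeter and Andreev, this holds as soon as every dihedral angle is at most $\pi/2$; see \cite[Part II, Chapter 6]{avs}.

Rolling across a ridge is usually viewed as a rotation. On a single facet, however, it agrees with the reflection in the external bisector of the dihedral angle.

\begin{lem} \label{l:roll}
For adjacent facets $F_i$ and $F_j$, let $\sigma_{ij}$ be the reflection in the hyperplane $h_i+h_j=0$. Then $\sigma_{ij}$ unfolds $F_j$ into $H_i$ across their common ridge.
\end{lem}

\begin{proof}
Put $m=h_i+h_j$. Then $\ip mm = 2\ip{h_i}{m} = 2\ip{h_j}{m} >0$, so \eqref{e:reflect} gives
$$h_i \circ \sigma_{ij} = -h_j \qquad \text{and} \qquad h_j \circ \sigma_{ij} = -h_i \, .$$
Thus $\sigma_{ij}$ maps $H_j$ to $H_i$, fixes the ridge, and sends $F_j$ to the side $h_j \leq 0$, opposite to $F_i$.
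\end{proof}

\subsection{}

Let $F_0, F_1, \dots, F_k$ be distinct facets, each adjacent to the next, and unfold this chain with $F_1$ held fixed. By Lemma~\ref{l:roll}, facet $F_k$ is placed in $H_1$ by
$$g_k \ = \ \sigma_{12}\, \sigma_{23} \cdots \sigma_{k-1,k} \, ,$$
where $g_1$ is the identity. The next lemma says that the chain never returns across its first ridge. It extends the lemma on opposite directions in \cite{ddrw} and the sign argument for the regular simplex in \cite{dh}. The induction is modeled on the proof that every root of a Coxeter group is positive or negative \cite[Section 5.4]{hum}.

\begin{lem} \label{l:positive}
On $H_k$, the function $h_0 \circ g_k$ agrees with
$$f_k \ = \ h_0 + c_1h_1 + \dots + c_{k-1}h_{k-1}\, , \qquad \text{where} \quad c_j \ = \ -\, \frac{\ip{f_j}{h_j+h_{j+1}}}{1+\ip{h_j}{h_{j+1}}} \, .$$
If $P$ is non-obtuse, then every $c_j \geq 0$, and so $h_0 \geq 0$ on $g_k(F_k)$.
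\end{lem}

\begin{proof}
The case $k=1$ is trivial. Assume the formula for $k$. Since $\sigma_{k,k+1}$ maps $H_{k+1}$ to $H_k$, on $H_{k+1}$ we have
$$h_0 \circ g_{k+1} \ = \ f_k \circ \sigma_{k,k+1} \ = \ f_k + c_k (h_k+h_{k+1}) \ = \ f_k + c_k h_k \, .$$
Now let $P$ be non-obtuse. By induction, $f_k$ is a nonnegative combination of $h_0, \dots, h_{k-1}$. The facets of the chain are distinct, so each of these functions has nonpositive product with $h_k$ and with $h_{k+1}$. Hence $c_k \geq 0$. The last claim follows because every $h_i$ is nonnegative on $F_k$.
\end{proof}

\begin{thm} \label{t:allnet}
Every ridge unfolding of a non-obtuse polytope in $\Sph^n$, $\R^n$, or $\H^n$ is a net. More precisely:
\begin{enumerate}
\item In the unfolding, the span of each uncut ridge weakly separates the two subtrees that the ridge joins.
\item Two facets touch in the unfolding only at points common to all the facets on the path of $T$ between them.
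\end{enumerate}
\end{thm}

\begin{proof}
Let $F_0 \cap F_1$ be an uncut ridge. By Lemma~\ref{l:positive}, the subtree containing $F_1$ unfolds into the half $h_0 \geq 0$ of $H_1$. Likewise, the subtree containing $F_0$ unfolds into the half $h_1 \geq 0$ of $H_0$, which $\sigma_{01}$ carries to the half $h_0 \leq 0$ of $H_1$. This proves (1).

For (2), let $F_0, \dots, F_k$ be a path of $T$, and suppose that $x \in F_k$ and $y \in F_0$ are placed at the same point. By (1), that point lies in the span of the last ridge of the path. Hence $x \in F_k \cap H_{k-1} = F_k \cap F_{k-1}$, and $x$ is placed at the same point when regarded as a point of $F_{k-1}$. By induction on $k$, we have $x=y$, and $x$ lies in every facet of the path.
\end{proof}

\begin{exmp}
The compact non-obtuse polytopes of $\R^n$ are the orthogonal products of non-obtuse simplices \cite{cox}. The cube and the regular simplex are the two extremes of this family.
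\end{exmp}

\begin{exmp}
Every Coxeter polytope is non-obtuse, and hence all-net. In $\H^3$, the compact right-angled polyhedra alone have infinitely many combinatorial types \cite{avs}. In $\H^4$, the compact right-angled $120$-cell and the ideal right-angled $24$-cell are all-net, although their Euclidean counterparts are not \cite{dhr}.
\end{exmp}

\begin{rem}
The proof uses only that $\ip{h_i}{h_j+h_k} \leq 0$ whenever $F_j$ and $F_k$ are adjacent and $F_i$ is a third facet. If the facets are pairwise adjacent, as in a simplex, this weaker condition is also necessary for (1) to hold in every unfolding. Indeed, if $c_1<0$ for a chain $F_0, F_1, F_2$, then $f_2 = h_0+c_1h_1$ is negative inside the ridge $F_0 \cap F_2$.
\end{rem}

\section{Nets and Tilings} \label{s:tile}
\subsection{}

We now turn to the unit $n$-cube, and write $c^*$ for the facet opposite to $c$. A net is a union of $2n$ cells centered at points of $\Z^{n-1}$, and its tree $T$ is drawn with lattice edges. Call the set of edges of $T$ parallel to one axis a \emph{class}, and orient them in the positive direction.

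By Theorem~\ref{t:allnet}, each edge of $T$ is the only one to cross the hyperplane bisecting it. So the edges $e_1, \dots, e_k$ of a class cross consecutive hyperplanes, and they occur in this order along a path of $T$, which we call the \emph{path of the class}. The corresponding side of the bounding box has length $k+1$, in agreement with \cite{ddrw}.

\begin{defn}
The edge of a class with $k=1$ is \emph{thin}. When $k \geq 2$, the edges $e_1$ and $e_k$ are \emph{ends}, and the others are \emph{inner}. The components of $T$ left by deleting the thin edges are \emph{blocks}.
\end{defn}

\noindent Let $t$ be the number of blocks. Then exactly $t-1$ sides of the bounding box have length two.

\begin{lem} \label{l:blocks}
Each block contains exactly one inner edge. If an inner edge joins $c$ to another facet, then the path of $T$ from $c$ to $c^*$ begins with this edge.
\end{lem}

\begin{proof}
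Say that a facet $c$ \emph{points} along the first edge of the path from $c$ to $c^*$. Let $c$ be the tail of $e_i$, and let $x$ be the coordinate in the direction of $e_i$, with the ridge of $e_i$ at $x=0$. Follow any path of $T$ that leaves $c$ along $e_i$. Among the other facets, only $c^*$ has a normal that is not orthogonal to that of $c$. So until the path reaches $c^*$, the coefficients in Lemma~\ref{l:positive} vanish, and $x$ equals the distance from $c$ measured on the cube. The path therefore stays in the slab $0 \leq x \leq 1$ until then, and crosses $x=1$ exactly when it steps onto $c^*$. It follows that $c$ points along $e_i$ if and only if $i<k$. In the same way, the head of $e_i$ points along $e_i$ if and only if $i>1$.

Thus a thin edge receives no pointer, an end receives one, and an inner edge receives two. A block with $v$ facets has $v-1$ edges and $v$ pointers, so exactly one of its edges is inner.
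\end{proof}

A typical net has few thin edges. Here and below, unfoldings are counted as spanning trees.

\begin{prop} \label{p:typical}
For a uniformly random unfolding of the $n$-cube, the expected value of $t$ is $O(\sqrt n)$.
\end{prop}

\begin{proof}
Fix a facet $r$. For any tree on the $2n$ facets, let $\nu$ count the facets $c$ that lie on the path from $r$ to $c^*$. In an unfolding, Lemma~\ref{l:blocks} shows that the endpoint of an inner edge nearer to $r$ is counted by $\nu$, and that different inner edges give different facets. So $t \leq \nu$.

In a uniformly random tree on $2n$ labeled nodes, the expected distance $D$ between two given nodes is $O(\sqrt n)$ \cite{mm}. By symmetry, each $c \neq r, r^*$ is counted with probability $(D-1)/(2n-2)$, so the expected value of $\nu$ is $D$. The adjacency graph of the cube has Laplacian eigenvalues $0$, $2n-2$, and $2n$, with multiplicities $1$, $n$, and $n-1$. By the matrix-tree theorem, it contains a proportion $(1-1/n)^n \geq 1/4$ of all labeled trees. Conditioning on this event multiplies the expectation by at most four.
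\end{proof}

\subsection{}

A standard way to tile $\Z^{n-1}$ is to map it homomorphically to a finite group so that the tile maps bijectively \cite{ss}. This gives the same label to all the edges of a class, and leaves $n-1$ free labels for $2n-1$ edges. Reflections nearly double the number of free labels.

Let $n$ be a power of two, and let $A$ be the vector space over $\Z/2$ with $2n$ elements. Choose some disjoint \emph{couples} $(j,s)$ of axes, where the class of $s$ is a thin edge and the class of $j$ is not. Label the lattice edges by elements of $A$ as follows.
\begin{enumerate}
\item For an axis $j$ in no couple, the edge from $z$ in the positive $j$ direction gets $p_j$ if $z_j$ is even, and $q_j$ if $z_j$ is odd.
\item For a couple $(j,s)$, the edges from $z$ in the positive $j$ and $s$ directions get $p_j$ and $r_s$ if $z_j+z_s$ is even, and $q_j$ and $r_s+p_j+q_j$ if $z_j+z_s$ is odd.
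\end{enumerate}
The elements $p_j$, $q_j$, and $r_s$ are arbitrary.

\begin{defn}
A \emph{family} is a set of edges of $T$ that lie in one class and have the same parity under these rules, and is maximal with this property.
\end{defn}

\noindent The edges $e_1, \dots, e_k$ of a class alternate between two families. There is one exception: if the class is coupled to a thin edge lying on its path between $e_i$ and $e_{i+1}$, then $e_i$ and $e_{i+1}$ are in the same family. The labels of different families can be prescribed independently.

\begin{lem} \label{l:tile}
Suppose that there is a bijection $f$ from the facets to $A$ such that $f(x)+f(y)$ is constant on the edges $xy$ of each family. Then the net tiles $\R^{n-1}$.
\end{lem}

\begin{proof}
Choose the labels so that each edge $xy$ of $T$ gets $f(x)+f(y)$. The labels around every lattice square sum to zero. So $f$ extends to $\Z^{n-1}$, with the label of each edge equal to the sum of the values at its endpoints.

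For an uncoupled axis, take the group of maps $z_j \mapsto z_j+2a$ and $z_j \mapsto 2a+1-z_j$, with $a \in \Z$. For a couple, take the group acting on $w=(z_j,z_s)$ by $w \mapsto w+v$ for $v \in \Z^2$ of even coordinate sum, and by $w \mapsto v-w$ for $v$ of odd coordinate sum. The product $\Gamma$ of these groups acts simply transitively on $\Z^{n-1}$ by isometries, and it preserves the labels. Hence $f(\gamma z) = f(z)+\varphi(\gamma)$ for a homomorphism $\varphi \colon \Gamma \to A$.

For any $z' \in \Z^{n-1}$, there is exactly one cell $z$ of the net with $f(z)=f(z')$, and exactly one $\gamma \in \Gamma$ with $\gamma z=z'$. This $\gamma$ lies in $\ker \varphi$. Conversely, $\gamma z = z'$ with $\gamma \in \ker\varphi$ forces $f(z)=f(z')$. So the images of the net under $\ker \varphi$ cover every cell exactly once.
\end{proof}

\begin{exmp}
The Dal\'i cross is a rod of four cubes with four arms attached. With no couples, its only family with more than one edge consists of the first and third edges of the rod. Give the rod the values $0, p, p+q, q$ for independent $p,q \in A$, and give the arms the other four values in any order. Lemma~\ref{l:tile} turns this into a tiling of $\R^3$.
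\end{exmp}

\subsection{}

As usual, mirror images of the tile are allowed. The tilings we obtain are isohedral, since $\ker \varphi$ acts transitively on the tiles.

\begin{thm} \label{t:tile}
Let $n \geq 4$ be a power of two. A net of the $n$-cube tiles $\R^{n-1}$ whenever at most $n/100$ sides of its bounding box have length two. In particular, all but a proportion $O(n^{-1/2})$ of the unfoldings of the $n$-cube tile $\R^{n-1}$.
\end{thm}

\begin{proof}
The second statement follows from the first, by Proposition~\ref{p:typical} and Markov's inequality.

Call an edge \emph{tied} if its family has at least two edges. It suffices to define $f$ injectively on the endpoints of the tied edges, with constant sums on families, for then any extension to a bijection satisfies Lemma~\ref{l:tile}. We will couple only classes with $k \geq 3$, so every tied edge lies in such a class. By Lemma~\ref{l:blocks} there are $t$ inner edges, and hence at most $3t$ tied edges, with at most $6t$ endpoints.

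If $t=1$, the tied edges are the two ends of a class with $k=3$, and we give their endpoints the four values of a two-dimensional subspace. So assume $t \geq 2$. Then $t \leq 2(t-1) \leq n/50$. We proceed in three steps.

\medskip
{\bf Step 1}: \emph{Choose the couples.} The blocks and the thin edges form a tree, which we root at any block. Consider a class with $k \geq 3$ odd. Suppose that, for some block $X$ containing an inner edge of the class, the path of the class uses the thin edge from $X$ to its parent. Then couple the class to one such thin edge. Each block has only one inner edge, so no thin edge is used twice.

If there is no such block, call the class \emph{exceptional}. In that case every block containing one of its inner edges is the highest block on its path. So there is just one such block, $k=3$, and this block is the lowest common ancestor of the blocks containing the two ends. Different exceptional classes have different lowest common ancestors.

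The two ends of any other class lie in different families: either $k$ is even and the families alternate, or $k$ is odd and the alternation is interrupted once. So a family either contains at most one end, or consists of the two ends of an exceptional class.

\medskip
{\bf Step 2}: \emph{Order the blocks.} Given a set $S$ of blocks, we count the edges in $S$ whose family has another edge in $S$.
\begin{enumerate}
\item At most $|S|$ of them are inner.
\item At most $|S|$ are ends of non-exceptional classes, since each is the only end in the family of some inner edge in $S$.
\item At most $4|S|$ are ends of exceptional classes, since the pairs of nodes of $S$, equal pairs included, have fewer than $2|S|$ lowest common ancestors.
\end{enumerate}
So some block of $S$ contains at most six of these edges. Put that block last and repeat. This gives an order $X_1, \dots, X_t$ in which each $X_i$ has at most six \emph{bound} edges, meaning edges whose family has another edge in $X_1 \cup \dots \cup X_i$.

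We note that every nontrivial path within a block contains exactly one edge of some family. Indeed, only the class of the inner edge of the block can have two edges in the block. It has at most three there, and consecutive ones lie in different families because no thin edge separates them. So if the path meets this class, it meets one of its families exactly once. Otherwise any edge of the path will do.

\medskip
{\bf Step 3}: \emph{Assign the values.} We treat the blocks in order, choosing the label of a family when its first block is treated. Throughout, we maintain the following condition: for every block, the labels chosen so far for the families of its bound edges are linearly independent. This excludes at most $2^5 t$ values for each new label.

On reaching $X_i$, first choose labels for those families of its bound edges that do not yet have one. The bound edges group the endpoints of the tied edges of $X_i$ into connected \emph{clusters} of at most seven facets. The labels determine $f$ on a cluster up to an added constant. These values are distinct, by linear independence and the observation at the end of Step 2.

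The remaining tied edges of $X_i$ join the clusters into a forest. They belong to distinct families, none of which has a label yet. Place the clusters one at a time, growing each tree of this forest from a first cluster. For a first cluster, we choose the added constant. For any later cluster, we choose the label of the edge that attaches it, and this determines the constant. In either case, at most $7 \cdot 6t$ choices repeat a value of $f$ already used. As
$$32t + 42t \ \leq \ \frac{74}{50}\, n \ < \ 2n \ = \ |A| \, ,$$
a valid choice always exists. Every tied edge lies within a block, so this defines $f$ as required.
\end{proof}

\begin{rem}
The bounding boxes of cube nets range from $3 \times \dots \times 3 \times 4$ to $2 \times \dots \times 2 \times (n+2)$ \cite{ddrw}. Theorem~\ref{t:tile} covers every net of the first kind when $n$ is a power of two. The nets of the second kind tile for every $n$. Such a net consists of parallel rods joined by thin edges. Send the direction of the rods to $1 \in \Z/2n$, and choose the images of the thin directions so that the rods are laid end to end. The kernel is then a lattice of translations for a tiling.
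\end{rem}

\section{Hinges and Flexes} \label{s:hinge}
\subsection{}

Take a spanning cycle of facets of the cube $[-1,1]^n$, where $n \geq 3$. Regard the facets as rigid panels, hinged along the $2n$ ridges of the cycle and cut apart elsewhere. It is conjectured in \cite{ddrw} that this structure is always infinitesimally rigid.

Name each facet by its outward unit normal $a$, and put $\ell_a(x) = \ip ax - 1$. The infinitesimal isometries that vanish on the ridge between $a$ and $b$ are the multiples of the vector field
$$R_{ab} \ = \ \ell_a\, b \ - \ \ell_b\, a \, .$$
Up to a motion of the whole structure, an infinitesimal flex of the cycle $a_1, \dots, a_{2n}$ is therefore a choice of \emph{rates} $\lambda_i$ at the hinges with
\begin{equation} \label{e:flex}
\sum_{i} \lambda_i \, R_{a_i a_{i+1}} \ = \ 0 \, ,
\end{equation}
as in the usual theory of panel structures \cite{cw}.

\begin{defn}
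A facet is \emph{straight} if its two neighbors in the cycle are opposite. An axis is \emph{loose} if both facets perpendicular to it are straight.
\end{defn}

\begin{exmp}
Let $u_1, \dots, u_n$ be the standard basis. The first axis is loose in the cycle
$$u_2,\ u_1,\ -u_2,\ u_4, \dots, u_n,\ u_3,\ -u_1,\ -u_3,\ -u_4, \dots, -u_n \, .$$
For $n=3$, this consists of two interlocking U-shaped pieces, like the cover of a baseball.
\end{exmp}

\subsection{}

Together with this example, the next theorem shows that the conjecture fails for every $n \geq 3$. It also identifies the cycles for which it holds.

\begin{thm}
For a hinged spanning cycle of the $n$-cube, the dimension of the space of nontrivial infinitesimal flexes equals the number of loose axes.
\end{thm}

\begin{proof}
If $a, b, -a$ are consecutive, then $R_{ab} - R_{b,-a} = (\ell_a+\ell_{-a})\,b = -2b$. So a loose axis gives a solution of \eqref{e:flex}, with rates $1,-1$ at the hinges of $b$ and $1,-1$ at the hinges of $-b$. Facets of two different loose axes cannot be neighbors, or the cycle would close up after four steps. Thus these solutions have disjoint supports. It remains to show that they span.

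Take any solution and any facet $b$. Let $a,b,c$ and $a',-b,c'$ be consecutive, with rates $\lambda, \mu$ and $\lambda', \mu'$ at their hinges. The component of \eqref{e:flex} along $b$ is
\begin{equation} \label{e:axis}
\lambda\, \ell_a \ - \ \mu\, \ell_c \ - \ \lambda'\, \ell_{a'} \ + \ \mu'\, \ell_{c'} \ = \ 0 \, .
\end{equation}
Any three distinct functions $\ell_x$ are linearly independent. The only relations among four of them are multiples of $\ell_x+\ell_{-x} = \ell_y+\ell_{-y}$. Also, $b$ and $-b$ have at most one common neighbor, since the cycle has length greater than four. So if the four rates are not all zero, the axis of $b$ is of one of three types.
\begin{enumerate}
\item The facets $b$ and $-b$ have a common neighbor $x$. The two hinges at $x$ have nonzero rates, and the other two have rate zero.
\item The axis is loose, and $(\lambda,\mu,\lambda',\mu')$ is a multiple of $(1,-1,1,-1)$.
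\item Neither facet is straight, $\{a',c'\} = \{-a,-c\}$, and all four rates are nonzero.
\end{enumerate}
By subtracting the solutions found above, we may assume that type (2) does not occur.

Suppose the axis of $b$ has type (3), and let $x$ be a neighbor of $b$. The hinges $\{b,x\}$ and $\{-b,-x\}$ have nonzero rates and share no facet, so the axis of $x$ has type (3) as well. Continuing around the cycle, all axes have type (3). Negation is then an automorphism of the cycle that fixes no facet and no hinge, so it is the shift by $n$ steps. Thus $a'=-a$ and $c'=-c$, and \eqref{e:axis} gives $\lambda=\mu=-\lambda'$ at every facet. The rates are then all equal, and equal to their negatives, which is a contradiction.

Finally, suppose that a hinge $\{x,b\}$ has nonzero rate. The axis of $b$ has type (1), so both hinges at $x$ have nonzero rates. But the axis of $x$ also has type (1), so only one hinge at $x$ has nonzero rate. Hence all rates vanish.
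\end{proof}

\section{Conclusion}

Theorem~\ref{t:allnet} explains why the cube and the simplex are all-net in every dimension. It does not explain the sporadic cases, such as the Euclidean dodecahedron and the $4$-orthoplex, whose dihedral angles are obtuse.

Theorem~\ref{t:tile} has two limitations. Our labels must have order two, which is why $n$ is a power of two. And the greedy assignment needs spare values, which is why the thin edges must be few. We have found no geometric obstruction behind either limitation, and we expect the following:

\begin{conj}
For every $n$, every net of the $n$-cube tiles $\R^{n-1}$.
\end{conj}

\bibliographystyle{amsplain}
\begin{thebibliography}{XXX}
\baselineskip=15pt

\bibitem{avs} D.\ Alekseevskij, E.\ Vinberg, O.\ Shvartsman, and A.\ Solodovnikov. \emph{Geometry II: Spaces of Constant Curvature}, Encyclopaedia of Mathematical Sciences {\bf 29}, Springer, 1993.

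\bibitem{bar} R.\ Barish. Counterexamples to D\"urer's conjecture and its flat variants, \emph{Palomar Registry}, PALOMAR-2026-11-27-000021 (2026).

\bibitem{cox} H.\ S.\ M.\ Coxeter. Discrete groups generated by reflections, \emph{Annals of Mathematics} {\bf 35} (1934) 588--621.

\bibitem{cw} H.\ Crapo and W.\ Whiteley. Statics of frameworks and motions of panel structures, a projective geometric introduction, \emph{Structural Topology} {\bf 6} (1982) 43--82.

\bibitem{ddrw} K.\ DeSplinter, S.\ Devadoss, J.\ Readyhough, and B.\ Wimberly. Unfolding cubes: nets, packings, partitions, chords, \emph{Electronic Journal of Combinatorics} {\bf 27} (2020) P4.41.

\bibitem{dh} S.\ Devadoss and M.\ Harvey. Unfoldings and nets of regular polytopes, arXiv:2111.01359.

\bibitem{dhr} S.\ Devadoss, M.\ Harvey, and D.\ Richter. Unfolding overlaps of the exceptional regular polytopes, arXiv:2608.30285.

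\bibitem{dor} G.\ Diaz and J.\ O'Rourke. Hypercube unfoldings that tile $\R^3$ and $\R^2$, arXiv:1512.02086.

\bibitem{fir} M.\ Firsching. Answer to ``Which unfoldings of the hypercube tile 3-space,'' \emph{MathOverflow} (2021).

\bibitem{hosh} T.\ Horiyama and W.\ Shoji. Edge unfoldings of Platonic solids never overlap, \emph{Canadian Conference on Computational Geometry} (2011).

\bibitem{hum} J.\ Humphreys. \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{mm} A.\ Meir and J.\ Moon. The distance between points in random trees, \emph{Journal of Combinatorial Theory} {\bf 8} (1970) 99--103.

\bibitem{sh} G.\ Shephard. Convex polytopes with convex nets, \emph{Mathematical Proceedings of the Cambridge Philosophical Society} {\bf 78} (1975) 389--403.

\bibitem{ss} S.\ Stein and S.\ Szab\'o. \emph{Algebra and Tiling}, Mathematical Association of America, 1994.

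\end{thebibliography}

\end{document}
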